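# With many candidates almost every election is manipulable: the minimum manipulating coalition size for arbitrary voting rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how well an arbitrary anonymous and neutral voting rule can resist coalitional manipulation, with $m$ candidates and $n\to\infty$ voters under Impartial Culture. We prove that every such rule can be manipulated by at most $s\sqrt{n/(8\log m)}$ voters, except with probability $O(e^{-s/5})$, for all $s$ up to a threshold that grows with $m$. Hence the smallest achievable rate of coalitional manipulability, a quantity introduced by Kim and Roush in 1996, tends to 1 as $m\to\infty$. For $\lfloor m/2\rfloor$-approval the exceptional probability tends to $e^{-s}$, so this rule is optimal among all rules up to a factor of 5 in the exponent. We also construct a rule whose probability of being immune to all coalitions decays only polynomially in $m$.

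*Key words and phrases:* social choice, coalitional manipulation, Impartial Culture, $k$-approval, instant-runoff voting, Gaussian isoperimetry.

*JEL Classification Numbers:* D71, D72.

## 1. Introduction

By the Gibbard–Satterthwaite theorem [6, 17], every reasonable way of choosing among three or more candidates sometimes rewards insincere voting. One would therefore like to know how rare such occasions can be made, and which rules make them rarest. The usual benchmark is Impartial Culture (IC), in which voters draw their preference orders independently and uniformly.

One measure is the limiting probability, for a large electorate, that some coalition can manipulate. Kim and Roush [9] showed that it equals 1 for maximin and for every positional rule except anti-plurality. It is less than 1 for instant-runoff voting (IRV), as Lepelley and Valognes [11] proved for three candidates and de Panafieu, Durand and Perarnau [14] proved in general. Kim and Roush also introduced the smallest value of this probability over all anonymous and neutral rules. The authors of [14] remark that little is known about this minimum, and ask whether IRV attains it.

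A finer measure is the size of the smallest manipulating coalition. Pritchard and Wilson [15] found its limiting distribution for every positional rule. Among the rules they compared, $\lfloor m/2\rfloor$-approval did best when the number $m$ of candidates is large. Xia [19] found the order of magnitude of the manipulation probability for many other standard rules, with $m$ fixed.

Results that cover all rules are of two kinds. The quantitative Gibbard–Satterthwaite theorems [5, 8, 13] show that a polynomially small fraction of profiles is manipulable. Mossel, Procaccia and Rácz [12] show that under anonymous rules a large multiple of $\sqrt n$ voters can usually elect anyone, but they do not require these voters to gain from the change. That requirement is the main difficulty. Under majority rule between two fixed candidates, a few voters can easily change the result, yet nobody can manipulate.

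We show that with many candidates no rule escapes. Theorem 5 bounds the tail of the minimum manipulating coalition size for all anonymous and neutral rules at once. It implies that the minimum of Kim and Roush tends to 1, and that coalitions of order $\sqrt{n/\log m}$ already suffice. It also shows that $\lfloor m/2\rfloor$-approval is within a constant factor of the best possible rule.

Our notation follows [15]. There are $m\ge3$ candidates and $n$ voters, $T$ is the set of the $m!$ types (preference orders), and $N=(N_t)_{t\in T}$ is the voting situation. A *rule* assigns a winner to each voting situation, for each $n$. Rules are thus anonymous, but we assume no monotonicity, no continuity, and no relation between different values of $n$.

A rule is *balanced* if, for all large $n$, each candidate wins with probability at most $2/m$. This includes every rule that is neutral apart from the breaking of ties of vanishing probability. A coalition *manipulates* if it changes its votes so that all its members prefer the new winner to the sincere one. Let $MCS$ be the least size of such a coalition, or $\infty$ if there is none. We write $L=\log m$. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless stated otherwise.

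Section 2 restates the problem in Gaussian space. Section 3 contains the main argument. Section 4 derives the bound on $MCS$, Section 5 compares it with particular rules, and Section 6 concludes.

## 2. Large electorates of IC voters

The *height* $h_a(t)\in[0,1]$ of candidate $a$ in type $t$ is the number of candidates ranked below $a$, divided by $m-1$. Let $T_{ac}$ be the set of types that rank $a$ above $c$.

For functions $x,y:T\to\mathbf R$, let $\bar x$ be the average of $x$ over $T$, and put
$$\langle x,y\rangle=\overline{xy},\qquad |x|=\langle x,x\rangle^{1/2},\qquad x_+=\max(x,0).$$
Let $H=\{x:\bar x=0\}$, with its standard Gaussian measure $\gamma$. For $x\in H$ we have $\overline{x_+}\le|x|/2$. For $A\subseteq H$, let $A^r$ be the set of points of $H$ at distance less than $r$ from $A$.

Let $\Phi$ be the standard normal distribution function. The Gaussian isoperimetric inequality [1] states that $\gamma(A^r)\ge\Phi(\Phi^{-1}(\gamma(A))+r)$. By a change of variable in the integral defining $\Phi$, it gives
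$$\gamma(A^r)\ge e^{r\xi-r^2/2}\,\gamma(A)\qquad\text{whenever }\gamma(A)\le\Phi(-\xi).\tag{1}$$

We identify a voting situation $N$ with the point $(m!\,N-n)/\sqrt n$ of $H$. Under IC this point converges in distribution to $\gamma$. To pass from situation $x$ to situation $z$, exactly $\sqrt n\;\overline{(x-z)_+}$ voters must change their votes. If $z\ge x$ on $T_{ac}$, then all of these voters prefer $c$ to $a$.

Given sets $E_a\subseteq H$, one for each candidate, call a function $z:T\to\mathbf R$ *$\kappa$-blocked* if for **every** candidate $c$ there are $a\ne c$ and $x\in E_a$ such that
$$z\ge x\ \text{ on }T_{ac},\qquad \overline{(x-z)_+}\le\kappa.\tag{2}$$
When (2) holds we say that $x$ *blocks* $c$.

**Proposition 1.** Fix $m$, a rule, and $\kappa,\varepsilon>0$. For all large $n$ there are compact sets $E_a\subset H$ with
$$\gamma(E_a)=P(a\text{ wins and }MCS>\kappa\sqrt n)+o(1),$$
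for which no $z$ with $\bar z\le-\varepsilon$ is $\kappa$-blocked.

*Proof.* The points of $H$ that correspond to integer vectors $N$ with sum $n$ form a translated lattice. Tile $H$ by translates of a closed fundamental parallelepiped, one for each lattice point. Each tile lies within distance $\eta_n\to0$ of its lattice point in the maximum norm. Let $E_a$ be the union of the tiles of those situations in which $a$ wins and $MCS>\kappa\sqrt n$. The formula for $\gamma(E_a)$ follows from the multinomial local limit theorem [7] and Scheffé's lemma.

Suppose that $z$ is $\kappa$-blocked and $\bar z\le-\varepsilon$. For large $n$ there is a lattice point $\hat z\ge z+\eta_n$: round each coordinate up, and then add voters until there are $n$. For each $c$, condition (2) now holds with $\hat z$ in place of $z$ and with a lattice point $\hat x$ in place of $x$, where $a$ wins at $\hat x$ and $MCS>\kappa\sqrt n$ there.

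Each type belongs to $T_{ac}$ for all $a\neq c$ when $c$ is its last candidate. Hence $\hat z$ has non-negative counts and is a voting situation. Let $c$ be its winner. The passage from the corresponding $\hat x$ to $\hat z$ is a manipulation by at most $\kappa\sqrt n$ voters, which is a contradiction. ∎

*Remark.* The treatment of ties is immaterial. We may first discard the situations outside a large ball, losing arbitrarily little probability. The admissible points $\hat z$ then fill a simplex of size bounded below, in a bounded region. So $\hat z$ can be chosen outside any given set of situations whose probability tends to 0.

## 3. Construction of a manipulation

We show that if the sets $E_a$ are not small, then some $z$ with negative average is blocked. The steps are as follows.

- Take $x\in E_a$ and remove some voters who rank $a$ near the bottom. Such voters prefer nearly every candidate to $a$. After a small repair, all candidates $c\ne a$ are blocked simultaneously (Proposition 2).
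- If many of the sets $E_b$ lie close together, the removed voters can be put back with other votes so that $a$ is blocked too (Proposition 3).
- Hence neighbourhoods of the sets $E_a$ cannot overlap much. The first step itself needs a bound on the overlap at a smaller radius, so we argue by induction on the radius.
- By (1), the neighbourhoods are much larger than the sets, so the sets are small (Theorem 4).

Voters who rank the winner last are also used in [14] to manipulate IRV. Our first proposition is in the spirit of Talagrand's inequality [18], which relates the boundary of a set to the number of directions in which its points can leave it.

**Proposition 2.** Let $W$ be a subspace of $H$, let $0<\theta\le1$, and let $g_1,\dots,g_k\in W$ satisfy $\sum_i\langle v,g_i\rangle^2\le\theta^2|v|^2$ for all $v$. Let $A\subset H$ be compact, with $|\langle x,g_i\rangle|\le\sigma$ for all $x\in A$ and all $i$. For $x\in A$ put
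$$d_i(x)=\min\{|e|:e\in W,\ x-g_i+e\in A\}.$$
Then for every integer $K\ge2$,
$$\gamma\Big\{x\in A:\sum_i d_i(x)^2\ge320K^2\theta^2e^{\sigma+2}\Big\}\le e^{-K}\gamma(A^\theta).$$

*Proof.* By Fubini's theorem we may treat each coset of $W$ separately, so assume $W=H$. Note that $d_i(x)\le|g_i|\le\theta$. Put $q=1-1/K$, $r_j=\theta q^j$ and $\ell_j=r_j-r_{j+1}=r_j/K$. For $j\ge0$ define
$$b_j(x)=\frac{\ell_j^2}{\theta^2e^{\sigma+2}}\;\#\{i:d_i(x)>2r_j\}.$$
We claim that for every $B\subseteq A$, with the convention $\sup\emptyset=0$,
$$\int\sup\{b_j(x):x\in B,\ |x-y|<r_{j+1}\}\,d\gamma(y)\le\gamma(B^{r_j})-\gamma(B^{r_{j+1}}).\tag{3}$$

Let $u(y)=\min\{1,(r_j-\operatorname{dist}(y,B))_+/\ell_j\}$. Suppose that $x\in B$, $|x-y|<r_{j+1}$ and $d_i(x)>2r_j$. Then $u(y)=1$ and $u(y-g_i)=0$, so
$$1\le\int_0^1\langle\nabla u(y-\tau g_i),g_i\rangle^2\,d\tau$$
for almost every such $y$. For $y\in B^{r_{j+1}}$ we have $|\langle y,g_i\rangle|\le\sigma+1$. The Gaussian density at $y$ is therefore at most $e^{\sigma+2}$ times the density at $y-\tau g_i$. Summing over $i$, integrating over $y$ and changing variables, we bound the left side of (3) by
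$$\frac{\ell_j^2}{\theta^2}\int\sum_i\langle\nabla u,g_i\rangle^2\,d\gamma\le\ell_j^2\int|\nabla u|^2\,d\gamma.$$
Almost everywhere, $|\nabla u|\le1/\ell_j$, and $\nabla u=0$ outside $B^{r_j}\setminus B^{r_{j+1}}$. This proves (3).

For a bounded function $w\ge0$ on $A$, let
$$I_r(w)=\int\sup\{w(x):x\in A,\ |x-y|<r\}\,d\gamma(y)=\int_0^\infty\gamma(\{w>\tau\}^r)\,d\tau.$$
Apply (3) to $B=\{w>\tau\}$ and integrate over $\tau$. This gives $I_{r_{j+1}}(wb_j)\le I_{r_j}(w)-I_{r_{j+1}}(w)$, and hence
$$I_{r_{j+1}}(w(1+b_j))\le I_{r_j}(w).$$
Iterate, starting from $w=1$. Since $I_r(w)\ge\int_Aw\,d\gamma$, we obtain
$$\int_A\prod_{j\ge0}(1+b_j)\,d\gamma\le\gamma(A^\theta).$$

It remains to show that the product is at least $e^K$ on the set in the statement. If $d_i>0$, the first $j$ with $2r_j<d_i$ has $r_j\ge qd_i/2\ge d_i/4$. Hence
$$\sum_{j:\,2r_j<d_i}\ell_j^2\ge\frac{(d_i/4)^2}{K^2(1-q^2)}\ge\frac{d_i^2}{32K},$$
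and so $\sum_jb_j\ge10K$ on that set.

If every $b_j<32$, then $\log(1+b_j)\ge b_j/10$ and we are done. Otherwise some $b_j\ge32$. Since $b_{j+1}\ge q^2b_j$ and $q^{2K}\ge1/16$, there are then $K$ consecutive terms that are at least 2. In that case the product is at least $3^K$. ∎

The next proposition says that sets whose neighbourhoods overlap heavily cannot all be pulled apart by shifts that differ from pair to pair. Its last step is De Giorgi's iteration [3].

**Proposition 3.** Let $F_a\subset H$ be compact for each candidate $a$. Let $G_{ab}\in H$ $(a\ne b)$ and $\Lambda\le1/2$ satisfy, for all $a$ and $v$,
$$\sum_{b\ne a}\langle v,G_{ab}\rangle^2\le\Lambda^2|v|^2,\qquad\sum_{b\ne a}\langle v,G_{ba}\rangle^2\le\Lambda^2|v|^2.$$
Let $0<r<R$, and suppose that $|x-G_{ab}-y|\ge2R$ whenever $a\ne b$, $x\in F_a$ and $y\in F_b$. Then
$$\sum_a\gamma(F_a^r)\le64\Big(1+\frac{8\Lambda}{R-r}\Big)^2.$$

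*Proof.* Let $U_\tau(y)$ be the number of $a$ with $y\in F_a^\tau$, and put $\Psi(\tau)=\int U_\tau^2\,d\gamma$. For $r\le\tau<\tau+\ell\le R$, let
$$u_a(y)=\min\{1,(\tau+\ell-\operatorname{dist}(y,F_a))_+/\ell\}.$$

Fix $a\ne b$, and write $u=u_au_b$ and $G=G_{ab}$. By hypothesis $u(y)u(y-G)=0$ for all $y$. Let $p$ be the product of $u$ and the Gaussian density, and write $\partial_G=\langle G,\nabla\rangle$. Then
$$2\int u\,d\gamma=\int|p(y)-p(y-G)|\,dy\le\int|\partial_Gp|\,dy\le\int|\partial_Gu|\,d\gamma+\int u\,|\langle y,G\rangle|\,d\gamma.$$
Let $\chi(\xi)=\max(-1,\min(1,\xi))$, so that $|\xi|\le1+\xi\chi(\xi)$. Use this with $\xi=\langle y,G\rangle/|G|$ and integrate by parts in the direction $G$. The last integral above is then at most $\int|\partial_Gu|\,d\gamma+2|G|\int u\,d\gamma$. Since $|G|\le1/2$, we conclude that
$$\int u_au_b\,d\gamma\le2\int\Big(u_b|\langle\nabla u_a,G_{ab}\rangle|+u_a|\langle\nabla u_b,G_{ab}\rangle|\Big)d\gamma.\tag{4}$$

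By the Cauchy–Schwarz inequality,
$$\sum_{b\ne a}u_b|\langle\nabla u_a,G_{ab}\rangle|\le\Lambda|\nabla u_a|\,U_{\tau+\ell}^{1/2},$$
and the other term in (4) is bounded in the same way. Also $\sum_a|\nabla u_a|\le U_{\tau+\ell}/\ell$ almost everywhere. Summing (4) over ordered pairs gives
$$\int U_\tau(U_\tau-1)\,d\gamma\le\frac{4\Lambda}{\ell}\int U_{\tau+\ell}^{3/2}\,d\gamma.$$
As $U_\tau\le U_{\tau+\ell}^{3/2}$, Jensen's inequality yields $\Psi(\tau)\le(1+4\Lambda/\ell)\Psi(\tau+\ell)^{3/4}$.

Put $\tau_i=R-2^{-i}(R-r)$ and $D=1+8\Lambda/(R-r)$. Then $\Psi(\tau_i)\le2^iD\,\Psi(\tau_{i+1})^{3/4}$. Since $\Psi\le m^2$, iteration gives
$$\Psi(r)\le\prod_{i\ge0}(2^iD)^{(3/4)^i}=2^{12}D^4.$$
Finally, $\sum_a\gamma(F_a^r)=\int U_r\,d\gamma\le\Psi(r)^{1/2}$. ∎

To verify the hypotheses of these two propositions we use a simple fact about Gram matrices. If $g_1,\dots,g_k$ have equal norms, equal pairwise inner products and sum zero, then
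$$\sum_i\langle v,g_i\rangle^2\le\frac{k}{k-1}|g_1|^2|v|^2.\tag{5}$$

From now on let
$$s^*(m)=\Big(\frac{\log\log m}{20}\Big)^{3/2}.$$

**Theorem 4.** There is an absolute constant $s_0$ with the following property. Let $s_0\le s\le s^*(m)$ and $\kappa=s/\sqrt{8L}$. Let $E_a\subset H$ be compact sets with $\gamma(E_a)\le3/m$, for which no $z$ with $\bar z\le-m^{-100}$ is $\kappa$-blocked. Then
$$\sum_a\gamma(E_a)\le2e^{-s/5}.$$

*Proof.* All estimates are asserted for $s_0$ sufficiently large, which forces $m$ to be large too. Put $J=s^{2/3}$, so that $e^{6J}\le L^{0.3}$. For $0\le j\le j^*=\lceil100L\rceil$, define
$$r_j=\frac{2^{-j}\kappa}{2.3},\qquad K_j=\lceil2(s+j)\rceil,\qquad\delta_j=\frac{10^{-6}}{K_j^2e^{5J}},\qquad M_j=e^{(s+j)/100}.$$

*Step 1: the directions.* Fix $j$. Write $r,K,\delta$ for $r_j,K_j,\delta_j$, and put $\lambda=1.1r$. We define four non-negative functions on the $m$ possible heights. Each has average 1 and vanishes outside the range shown:

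- $\varphi_1$ is constant on $h<\delta e^{-J}$;
- $\varphi_2(h)=1/(Zh)$ on $\delta e^{-J}\le h\le\delta$, where $Z$ is the normalizing constant;
- $\varphi_3$ is constant on $\delta<h\le0.99$;
- $\varphi_4$ is constant on $h>0.99$.

Since $e^J/\delta=O(L^3)$, each range contains many heights. It follows that $Z\ge J/2$, that $\varphi_3\le2$, and that all four functions are $O(e^J/\delta)$.

If $\varphi$ and $\varphi'$ have disjoint supports and $a\ne b$, then the average of $\varphi(h_a)\varphi'(h_b)$ over $T$ is $m/(m-1)$ times the product of the averages of $\varphi$ and $\varphi'$. We use this several times.

For $c\ne a$ define
$$g_{ac}=3\lambda\,\varphi_2(h_a)\,\frac{\mathbf 1_{T_{ac}}-h_a}{1-h_a}.$$
Given $h_a$, a proportion $h_a$ of the types lies in $T_{ac}$. Hence $g_{ac}$ lies in the space $W_a$ of elements of $H$ supported on $\{\varphi_2(h_a)>0\}$, and $|g_{ac}|^2\le9\lambda^2/(Z(1-\delta))$. Also $\sum_{c\ne a}g_{ac}=0$. By (5), the family $(g_{ac})_{c\ne a}$ satisfies the hypothesis of Proposition 2 with
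$$\theta=\lambda\sqrt{18/Z}\le r/100.$$
Since $\lambda\sqrt L\le0.17s$ and $s/\sqrt J=J$, we also have $4\sqrt L\,\theta\le5J$. (The profile $1/h$ was chosen to gain this factor $1/\sqrt J$.)

For $a\ne b$ define
$$G_{ab}=\lambda\,(\varphi_2-\varphi_4)(h_a)\,(\varphi_3-\varphi_1)(h_b)\in H.$$
The two factors have average zero and disjoint supports, so $\sum_{b\ne a}G_{ab}=0$ and $\sum_{b\ne a}G_{ba}=0$. By (5), the two inequalities required in Proposition 3 hold with
$$\Lambda=O(\lambda e^J/\delta)=O(rK^2e^{6J}).$$
This is $O(s^3L^{-0.2})$, and so is at most $1/2$.

*Step 2: the induction.* Delete from each $E_a$ the points $x$ with $|\langle x,g_{ac}\rangle|>5J$ for some $c$ and some $j$. A union bound shows that the total measure deleted is at most $2m^2(j^*+1)e^{-8L}\le1/m$. Call the remaining compact sets $F_{a,j^*}$.

For $j=j^*-1,\dots,0$ we construct compact sets $F_{a,j}\subseteq F_{a,j+1}$ such that
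$$\sum_a\gamma\big((F_{a,j})^{r_j}\big)\le M_j,\tag{6}$$
$$\sum_a\gamma(F_{a,j+1}\setminus F_{a,j})\le2e^{-K_j}M_{j+1}.\tag{7}$$
Inequality (6) is trivial for $j=j^*$, because $M_{j^*}\ge m$.

Suppose that (6) holds for $j+1$, and use the notation of Step 1 for the index $j$. Apply Proposition 2 with $A=F_{a,j+1}$, $W=W_a$ and $\sigma=5J$. Since $\theta\le r_{j+1}$, the exceptional sets have total measure at most $e^{-K}M_{j+1}$. By inner regularity we can choose compact sets $F_{a,j}$ that avoid them and satisfy (7).

Thus for every $x\in F_{a,j}$ there are $e_c\in W_a$ $(c\ne a)$ with
$$x_c:=x-g_{ac}+e_c\in E_a,\qquad|e_c|\le\theta,\qquad\sum_c|e_c|^2\le320K^2\theta^2e^{5J+2}.$$
Define the *repair*
$$Q=\sum_{c\ne a}\big(e_c-\lambda\varphi_2(h_a)\big)_+.$$
On the support of $e_c$ we have $\varphi_2(h_a)\ge1/(Z\delta)$. The inequality $(\xi-\eta)_+\le\xi^2/(4\eta)$, valid for $\eta>0$, gives
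$$\bar Q\le\frac{Z\delta}{4\lambda}\sum_c|e_c|^2\le1440e^2\cdot10^{-6}\lambda\le0.02r.\tag{8}$$

*Step 3: a blocked point.* We claim that
$$|x-G_{ab}-y|\ge2.02r\qquad\text{for all }a\ne b,\ x\in F_{a,j},\ y\in F_{b,j}.\tag{9}$$
Suppose instead that $y=x-G_{ab}+e$, where $e\in H$ and $|e|<2.02r$. Put
$$P=\lambda\,\varphi_2(h_a)\varphi_3(h_b),\qquad z=x-P+e_++Q.$$
Here $\bar P=\lambda m/(m-1)$. By (8),
$$\bar z\le-1.1r+1.01r+0.02r=-0.07r\le-m^{-100}.$$

First, $y$ blocks $a$. On $T_{ba}$ we have $h_b>h_a$, so of the four products in $G_{ab}$ only $\varphi_2(h_a)\varphi_3(h_b)$ can be non-zero. Hence $G_{ab}=P$ on $T_{ba}$, and $y=x-P+e\le z$ there. On all of $T$,
$$y-z\le P-G_{ab}\le\lambda\big(\varphi_2(h_a)\varphi_1(h_b)+\varphi_4(h_a)\varphi_3(h_b)\big).$$
The right side is non-negative and has average $2\lambda m/(m-1)\le2.3r\le\kappa$.

Second, $x_c$ blocks $c$ for every $c\ne a$. On $T_{ac}$ we have $g_{ac}=3\lambda\varphi_2(h_a)$ and $P\le2\lambda\varphi_2(h_a)$. Therefore
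$$x_c\le x-P+\big(e_c-\lambda\varphi_2(h_a)\big)\le z\qquad\text{on }T_{ac}.$$
On all of $T$ we have $x_c-z\le P-g_{ac}+e_c$, so $\overline{(x_c-z)_+}\le\bar P+2\theta\le\kappa$.

So $z$ is $\kappa$-blocked, contrary to hypothesis. This proves (9). Proposition 3 with $R=1.01r$ now gives
$$\sum_a\gamma\big((F_{a,j})^r\big)\le64(1+800\Lambda/r)^2=O\big((s+j)^4e^{12s^{2/3}}\big)\le M_j.$$
This is (6), and the induction is complete.

*Step 4: isoperimetry.* By (7), the total measure deleted from the sets $E_a$ is at most
$$\frac1m+\sum_{j\ge0}2e^{-2(s+j)+(s+j+1)/100}\le e^{-s}.$$
We have $\gamma(F_{a,0})\le3/m\le\Phi(-\xi)$ with $\xi=0.99\sqrt{2L}$. Moreover
$$r_0\xi-\frac{r_0^2}{2}=\frac{0.99s}{4.6}-\frac{r_0^2}{2}\ge0.21s.$$
By (1) and (6), $\sum_a\gamma(F_{a,0})\le e^{-0.21s}M_0=e^{-s/5}$. Adding back the deleted measure proves the theorem. ∎

## 4. IC asymptotics of the minimum manipulating coalition size

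Define the best achievable tail probability by
$$S_m(s)=\sup\ \limsup_{n\to\infty}\ P\left(MCS>s\sqrt{\frac{n}{8\log m}}\right),$$
where the supremum is over all balanced rules. Define $S_m(\infty)$ in the same way, using the event $MCS=\infty$.

**Theorem 5.** There is an absolute constant $C_0$ such that, for all $m\ge3$ and $s\ge0$,
$$S_m(s)\le C_0\exp\Big(-\tfrac15\min\{s,s^*(m)\}\Big).$$

*Proof.* Since $S_m$ is non-increasing, we may assume $s\le s^*(m)$. Take $C_0=2e^{s_0/5}$, so that the case $s<s_0$ is trivial. Otherwise apply Proposition 1 to a balanced rule, with $\kappa=s/\sqrt{8L}$ and $\varepsilon=m^{-100}$. For large $n$ the resulting sets have $\gamma(E_a)\le3/m$. Theorem 4 then gives
$$P(MCS>\kappa\sqrt n)=\sum_a\gamma(E_a)+o(1)\le2e^{-s/5}+o(1).\qquad∎$$

**Corollary 6.** The smallest limiting probability of coalitional manipulability, over all balanced rules with $m$ candidates, tends to 1 as $m\to\infty$. Indeed,
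$$S_m(\infty)\le C_0\exp\big(-(\log\log m)^{3/2}/450\big).$$
The probability still tends to 1 if coalitions are limited to $v_m\sqrt n$ voters, provided that $v_m\sqrt{\log m}\to\infty$.

*Proof.* Apply Theorem 5 with $s=s^*(m)$, and then with $s=v_m\sqrt{8\log m}$. ∎

## 5. Comparisons between voting rules

Let $\Delta_m$ be the gap between the two largest of $m$ independent standard normal variables. Pritchard and Wilson [15, Section 4] show that $MCS/\sqrt n$ converges in distribution to
$$\Big(\frac{k(m-k)}{m(m-1)}\Big)^{1/2}\Delta_m\quad\text{for }k\text{-approval }(k\le m-2),\qquad\Big(\frac{m(m+1)}{12(m-2)^2}\Big)^{1/2}\Delta_m\quad\text{for Borda}.$$
As $m\to\infty$, the variable $\sqrt{2\log m}\,\Delta_m$ converges to a standard exponential variable [10]. So for fixed $s>0$ the tail probability in the definition of $S_m(s)$ tends to $e^{-s}$ for $\lfloor m/2\rfloor$-approval, to $e^{-\sqrt3s}$ for Borda, and to 0 for plurality. Together with Theorem 5, this gives the following.

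**Corollary 7.** For every $s>0$,
$$e^{-s}\le\liminf_{m\to\infty}S_m(s)\le\limsup_{m\to\infty}S_m(s)\le C_0e^{-s/5}.$$

Measure coalitions in units of $\sqrt{n/(8\log m)}$, with $m$ large. To manipulate $\lfloor m/2\rfloor$-approval with probability $1-\varepsilon$ takes size $\log(1/\varepsilon)$. Size $5\log(C_0/\varepsilon)$ suffices against every balanced rule.

Other rules do better against coalitions of unlimited size. We next show that the convergence in Corollary 6 cannot be faster than polynomial. The construction is modelled on Durand's Super Condorcet Winner [4], and on the "resistant set" that K. Munsterhjelm has described informally on the Election Methods mailing list. Both count first places in subsets of the candidates, where we use smoother weights.

**Proposition 8.** $S_m(\infty)\ge m^{-O(1)}$.

*Proof.* For a cycle $a_1\to a_2\to\dots\to a_k\to a_1$ of $k\ge2$ distinct candidates, with indices taken modulo $k$, put
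$$\psi_i=(h_{a_i}-h_{a_{i+1}})_+,\qquad\Sigma=\sum_i\psi_i,\qquad w_i=\psi_i/\Sigma.$$
Then $\sum_iw_i=1$, and $\bar w_i=1/k$ by symmetry. Say that $a$ *defeats* $c$ if $\sum_tN_tw_1(t)>n/k$ for every cycle with $a_1=a$ and $a_2=c$.

A cycle of defeats would give $n>n$ on summation, so some candidate is undefeated. Elect the undefeated candidate with the highest Borda score. This rule is neutral apart from Borda ties, so it is balanced.

If $a$ defeats all the other candidates, then $a$ wins and $MCS=\infty$. Indeed, voters who prefer $c$ to $a$ contribute nothing to the sums by which $a$ defeats $c$, so they cannot undo that defeat. By the central limit theorem, it suffices to bound from below the $\gamma$-measure of the open set
$$Y=\{x:\langle x,w_1\rangle>0\text{ for all cycles with }a_1=a\}.$$

Let $E$ denote averaging over $T$. Put $\mu=E\Sigma\ge k/6$ and $v=h_a-\frac12$. By cyclic symmetry,
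$$\langle v,w_1\rangle=\frac1kE\sum_iw_i\Big(h_{a_i}-\frac12\Big).$$
Reversing both the cycle and the ranking shows that this also equals $-\frac1kE\sum_iw_i(h_{a_{i+1}}-\frac12)$. Averaging the two expressions gives
$$\langle v,w_1\rangle=\frac1{2k}E\,\frac{\sum_i\psi_i^2}{\Sigma}\ge\frac{\mu}{2k^2}\ge\frac1{12k}.$$

Next write $w_1=\psi_1/\mu+R$, where $R=w_1(1-\Sigma/\mu)$. Revealing the heights of $a_1,\dots,a_k$ one at a time gives a martingale for $\Sigma$ with increments at most 2. So $\Sigma$ has variance $O(k)$, and by Azuma's inequality [2] it falls below $\mu/2$ with probability $e^{-\Omega(k)}$. Since $\sum_iw_i^2\le\min(1,1/\Sigma)$, we get
$$|R|^2=\frac1kE\Big[(1-\Sigma/\mu)^2\sum_iw_i^2\Big]=O(k^{-3}).$$

There are fewer than $m$ functions $\psi_1$, and at most $m^k$ cycles of length $k$. By a union bound, the symmetric set
$$B=\big\{x:\ |\langle x,\psi_1\rangle|\le4\sqrt L\text{ and }|\langle x,R\rangle|\le4\sqrt{kL}\,|R|\text{ for all cycles with }a_1=a\big\}$$
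has $\gamma(B)\ge1/2$. On $B$ we have $|\langle x,w_1\rangle|=O(\sqrt L/k)$. Hence $B+y\subseteq Y$ when $y$ is a sufficiently large absolute multiple of $\sqrt L\,v$. By the symmetry of $B$,
$$\gamma(B+y)=e^{-|y|^2/2}\int_B\cosh\langle x,y\rangle\,d\gamma\ge\tfrac12e^{-|y|^2/2}=m^{-O(1)}.\qquad∎$$

For large $m$, IRV falls far short of this.

**Proposition 9.** For IRV and large $m$, $\lim_nP(MCS=\infty)\le e^{-\Omega(m)}$.

*Proof.* By [14], the limit equals the limiting probability that some candidate $a$ has more than $n/|A|$ first places within every set $A\ni a$ of at least two candidates. For $x\in H$ let $X_A=\langle x,\mathbf 1\{a\text{ is first in }A\}\rangle$. The limit is at most $m\,\gamma(X_A\ge0\text{ for all }A\ni a)$.

Greedily choose $e^{\Omega(m)}$ sets $A\ni a$ of size $k=\lceil m/2\rceil$, with $|A\setminus A'|\ge m/10$ for any two of them. Then
$$\operatorname{Var}X_A\le\frac1k,\qquad\operatorname{Var}(X_A-X_{A'})=\frac2k-\frac2{|A\cup A'|}=\Omega(1/m).$$
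By Sudakov's minoration [2], $\max_A(-X_A)$ has expectation $\Omega(1)$. By Gaussian concentration [2], this maximum is at most 0 with probability $e^{-\Omega(k)}$. ∎

## 6. Conclusions

With many candidates, coalitional manipulability is the typical state of an IC election under every balanced rule. The best that a rule can do is to force the coalition to have order $\sqrt{n/\log m}$ members. Simple $\lfloor m/2\rfloor$-approval already does this, so the good performance observed in [15] among positional rules holds, up to a constant, among all rules.

These statements are asymptotic, with $n\to\infty$ before $m\to\infty$. The constant $C_0$ is very large, and Theorem 5 gives no useful numbers for small $m$.

Two gaps remain. We do not know whether the exponent $s/5$ in Corollary 7 can be raised to $(1-o(1))s$ as $s\to\infty$, which would make the tail of $\lfloor m/2\rfloor$-approval exactly optimal. We also do not know the true order of $S_m(\infty)$, which we have placed between $m^{-O(1)}$ and $\exp(-\Omega((\log\log m)^{3/2}))$.
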